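\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Near field reflectors from a minimax inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{78A05, 49J35, 90C30}
\keywords{Near field reflector, nonlinear optimization, minimax inequality}

\begin{abstract}
We give a short proof that the near field reflector problem has solutions, and that they are the maximizers of J.~Liu's nonlinear functional. The proof uses Brouwer's theorem once and needs no approximation by finite targets. Liu's statement requires two corrections, and we show by examples that both are necessary.
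\end{abstract}

\maketitle

\section{Introduction}

The design of a far field reflector is an optimal transportation problem \cite{GlO,W04}, so it can be solved by maximizing Kantorovich's linear functional. For a target at finite distance this structure is lost; see \cite{GrO,M}. Liu proposed in its place a nonlinear functional under a nonlinear constraint. His main theorem \cite[Theorem 1.1]{L} asserts that a maximizer exists and solves the reflector problem. Our aim is to give a short, self-contained proof of this theorem in a corrected form. A correction cannot be avoided, because the statement read literally is false.

Light leaves the origin $O$ in a compact set of directions $\Omega\subset\mathbb S^n$, whose boundary has measure zero. The target $\Omega^*$ is a compact subset of a $C^1$ hypersurface in $\mathbb R^{n+1}$. Let $\mu,\nu$ be the area measures of $\Omega,\Omega^*$. The emitted density $f$ and the prescribed density $g$ have the same total energy,
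\begin{equation}\label{energy}
 0<\int_\Omega f\,d\mu=\int_{\Omega^*}g\,d\nu<\infty .
\end{equation}
A reflector is a radial graph $\Gamma=\{X\rho(X):X\in\Omega\}$ with $\rho$ in $C_+(\Omega)$, the set of positive continuous functions. The ellipsoid of revolution with foci $O,Y$ and focal parameter $1/v$ has radial function
\begin{equation}\label{R}
 R(X,Y,v)=\frac1v\Big(1-\frac{\langle X,Y\rangle}{\ell(Y,v)}\Big)^{-1},
 \qquad \ell(Y,v)=v^{-1}+\sqrt{|Y|^2+v^{-2}} .
\end{equation}
It \emph{supports} $\Gamma$ at $X$ if $\rho\le R(\cdot,Y,v)$ on $\Omega$, with equality at $X$. Let $T_\rho(X)$ be the set of foci $Y\in\Omega^*$ of such ellipsoids, and call $\rho$ \emph{admissible} if $T_\rho(X)$ is never empty. Write $\mathcal P(\alpha,\beta)$ for the set of measures with marginals $\alpha$ and $\beta$. An admissible $\rho$ is a \emph{solution} of the reflector problem if some measure in $\mathcal P(f\mu,g\nu)$ is concentrated on $\{(X,Y):Y\in T_\rho(X)\}$.

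Liu's constraint function and constraint set are
\begin{gather*}
 \phi(X,Y,u,v)=\log u-\log R(X,Y,v),\\
 \mathcal K=\{(u,v)\in C_+(\Omega)\times C_+(\Omega^*):\phi(X,Y,u(X),v(Y))\le0\text{ on }\Omega\times\Omega^*\}.
\end{gather*}
A pair in $\mathcal K$ is \emph{dual} if each of its two functions is, at every point, as large as the constraint and the other function allow. The functional is
\begin{equation}\label{I}
 I_\gamma(u,v)=\int_\Omega f\log u\,d\mu
 +\int_{\Omega\times\Omega^*}g(Y)\Big(\log v+\log\Big(1-\frac{\langle X,Y\rangle}{\ell(Y,v)}\Big)\Big)\,d\gamma .
\end{equation}
We call the measure $\gamma$ \emph{balanced} if $g(Y)\gamma\in\mathcal P(f\mu,g\nu)$. Let $I^*$ be the supremum of $I_\gamma(u,v)$ over all $(u,v)\in\mathcal K$ and all balanced $\gamma$.

\begin{theorem}\label{main}
Let $f,g$ be positive functions satisfying \eqref{energy}. Assume that
\begin{equation}\label{sep}
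 \Omega^*\subset\{tX:t>0,\ X\in V\},\qquad\text{where } V\subset\mathbb S^n,\quad \Omega\cap\overline V=\emptyset .
\end{equation}
\begin{itemize}
\item[(a)] For any $X_0\in\supp\mu$ and $r_0>0$, there are a balanced $\gamma$ and a dual pair $(\rho,\eta)\in\mathcal K$ with $\rho(X_0)=r_0$ and
\[ I_\gamma(\rho,\eta)=\sup_{(u,v)\in\mathcal K}I_\gamma(u,v)=I^* . \]
\item[(b)] If $(\rho,\eta)$ is a dual pair and $I_\gamma(\rho,\eta)=I^*$ for some balanced $\gamma$, then $\rho$ is a solution of the reflector problem. Every solution arises in this way.
\item[(c)] A solution $\rho$ satisfies
\begin{equation}\label{weak}
 \int_Af\,d\mu=\int_{T_\rho(A)}g\,d\nu\qquad\text{for all Borel sets }A\subset\Omega
\end{equation}
if and only if it lights the target from one side.
\end{itemize}
\end{theorem}

Here $\rho$ \emph{lights the target from one side} if, for almost every $Y$, the points $X\rho(X)$ with $Y\in T_\rho(X)$ lie in one closed half-space bounded by the tangent plane of $\Omega^*$ at $Y$. This holds for every $\rho$ if, for instance, $\Omega$ is in the upper hemisphere and $\Omega^*$ is in a plane $\{y_{n+1}=-h\}$ with $h\ge0$.

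Theorem \ref{main} has the hypotheses and the constraint set of \cite[Theorem 1.1]{L}, except that $f$ and $g$ need not be bounded. The two corrections are as follows.

First, in \cite{L} the measure $\gamma$ is fixed beforehand in $\mathcal P(\mu,\nu)$. In Example \ref{ex1} no measure of that class admits a dual maximizing pair. We therefore use the balanced measures, which form the same class when $f=g=1$. Example \ref{ex2} shows that even a balanced $\gamma$ cannot be prescribed arbitrarily.

Second, \cite{L} takes \eqref{weak} as the definition of a weak solution. In Example \ref{ex3} no admissible function satisfies \eqref{weak}, and part (c) says exactly when a solution does. Both corrections are close to changes in Liu's 2019 revision of the companion paper \cite{L2}. There the second integral is taken over the graph of the inverse optimal mapping of the pair, and an injectivity hypothesis is imposed.

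The existence of near field reflectors is due to Kochengin and Oliker \cite{KO}; see also Karakhanyan and Wang \cite{KW}, and the abstract version by Guti\'errez and Huang \cite{GH}. Their method first treats finite targets. One shows that the regions reflecting to different foci overlap in null sets and that their energies vary continuously, bounds the parameters, and adjusts the ellipsoids by an extremal argument. One then passes to the limit by weak continuity of the reflector measure. The closest result to our Lemma \ref{key} is the existence theorem for stable matchings of N\"oldeke and Samuelson \cite{NS}. It needs no Lipschitz hypothesis, and it too is obtained as a limit of finite problems.

What we offer is a direct proof. As in Arrow and Debreu's treatment of market equilibrium \cite{AD}, we let a price, here $\log\rho$, and an allocation be best responses to each other. Such a pair exists by Ky Fan's inequality \cite{F}. We also use the double transform familiar from optimal transportation \cite{GM}. The step that makes the proof short is to allow prices a Lipschitz constant one unit larger than that of the ellipsoids. Every $1$-Lipschitz function is then a permitted variation, and conservation of energy follows in one line. Parts (a) and (b) need no finite target problem, no stability theorem and no differentiation of the potentials. Unlike the method of \cite{KO}, the argument is not constructive.

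In Section 2 we prove the existence lemma for a general constraint and deduce Theorem \ref{main}. Section 3 contains the counterexamples and a remark on the far field case.

\section{Reduction to a minimax inequality}

\subsection{General constraints}
We begin with a special case of Ky Fan's inequality \cite{F}, and include its standard proof.

\begin{lemma}\label{fan}
Let $Z$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\Phi:Z\times Z\to\mathbb R$ be continuous in the first variable, affine in the second, and zero on the diagonal. Then there is $z\in Z$ with $\Phi(z,z')\le0$ for all $z'\in Z$.
\end{lemma}

\begin{proof}
Otherwise $Z$ is covered by finitely many open sets $\{\Phi(\cdot,z_i)>0\}$. For $\lambda$ in the standard simplex put $z_\lambda=\sum_i\lambda_iz_i$ and $p_i(\lambda)=\max\{\Phi(z_\lambda,z_i),0\}$, so that $\sum_jp_j>0$. By Brouwer's theorem the map $\lambda\mapsto p(\lambda)/\sum_jp_j(\lambda)$ has a fixed point. At that point
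\[ 0=\Phi(z_\lambda,z_\lambda)=\sum_i\lambda_i\Phi(z_\lambda,z_i)=\frac{\sum_ip_i^2}{\sum_jp_j}>0, \]
a contradiction.
\end{proof}

Let $U,U^*$ be compact metric spaces, carrying finite Borel measures $\alpha,\beta$ of equal mass. Let $G,H$ be continuous functions on $U\times U^*\times\mathbb R$ such that
\begin{itemize}
\item[(i)] $G(x,y,\cdot)$ is a decreasing bijection of $\mathbb R$, with inverse $H(x,y,\cdot)$;
\item[(ii)] $G(\cdot,y,s)$ is $M$-Lipschitz, with $M$ independent of $y$ and $s$.
\end{itemize}
By (i), the constraint $t\le G(x,y,s)$ is equivalent to $s\le H(x,y,t)$, and equality holds in both or in neither.

\begin{lemma}\label{key}
Given $x_0\in\supp\alpha$ and $t_0\in\mathbb R$, there are $a\in C(U)$, $b\in C(U^*)$ and $\pi\in\mathcal P(\alpha,\beta)$ such that $a(x_0)=t_0$,
\begin{equation}\label{dual}
 a(x)=\min_{y\in U^*}G(x,y,b(y)),\qquad b(y)=\min_{x\in U}H(x,y,a(x)),
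\end{equation}
and $a(x)=G(x,y,b(y))$ for $\pi$-almost every $(x,y)$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of $(M+1)$-Lipschitz functions $w$ on $U$ with $w(x_0)=t_0$. Let $\mathcal Q$ be the set of nonnegative measures $\pi$ on $U\times U^*$ with second marginal $\beta$, and write $\pi_1$ for the first marginal. These sets are nonempty, convex, and compact in the uniform and the weak-$*$ topology respectively. On $Z=\mathcal W\times\mathcal Q$ define
\[ \Phi\big((w,\pi),(w',\pi')\big)=\int H(x,y,w(x))\,d(\pi-\pi')+\int(w'-w)\,d(\alpha-\pi_1). \]
This is continuous in $(w,\pi)$, since the integrands depend continuously on $w$ in the uniform norm and the measures have bounded mass. So Lemma \ref{fan} applies. Taking first $w'=w$ and then $\pi'=\pi$, we obtain a pair $(w,\pi)$ with
\begin{align}
 \int H(x,y,w(x))\,d(\pi-\pi')&\le0\qquad\text{for all }\pi'\in\mathcal Q,\label{A}\\
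 \int(w'-w)\,d(\alpha-\pi_1)&\le0\qquad\text{for all }w'\in\mathcal W.\label{B}
\end{align}
Since $\alpha-\pi_1$ has total mass zero, \eqref{B} holds for every $(M+1)$-Lipschitz function $w'$, whatever its value at $x_0$.

Define the continuous functions
\[ b(y)=\min_xH(x,y,w(x)),\qquad a(x)=\min_yG(x,y,b(y)). \]
By (ii), $a$ is $M$-Lipschitz. By (i),
\begin{equation}\label{chain}
 w(x)\le a(x)\le G(x,y,b(y))\qquad\text{for all }x,y.
\end{equation}
Applying $H(x,y,\cdot)$ gives $H(x,y,w(x))\ge H(x,y,a(x))\ge b(y)$, and minimizing in $x$ yields \eqref{dual}.

We claim that both inequalities in \eqref{chain} are equalities $\pi$-almost everywhere. Given $\varepsilon>0$, continuity and compactness provide a finite Borel partition $\{B_j\}$ of $U^*$ and points $x_j$ with $H(x_j,y,w(x_j))\le b(y)+\varepsilon$ on $B_j$. Use $\pi'=\sum_j\delta_{x_j}\otimes\beta|_{B_j}$ in \eqref{A} and let $\varepsilon\to0$. This gives
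\[ \int\big(H(x,y,w(x))-b(y)\big)\,d\pi\le0 . \]
The integrand is nonnegative, so it vanishes $\pi$-almost everywhere. The claim follows from (i).

Now let $h$ be any $1$-Lipschitz function, and take $w'=a+h$ in \eqref{B}. By the claim $\int(a-w)\,d\pi_1=0$, so
\[ \int(a-w)\,d\alpha+\int h\,d(\alpha-\pi_1)\le0 . \]
As $a\ge w$, the choice $h=0$ shows that $a=w$ on $\supp\alpha$. In particular $a(x_0)=t_0$. Using $h$ and $-h$, we then get $\int h\,d(\alpha-\pi_1)=0$. Lipschitz functions are dense in $C(U)$, hence $\pi_1=\alpha$.
\end{proof}

\subsection{Application to the reflector problem}
We now assume the hypotheses of Theorem \ref{main}, and take $U=\Omega$, $U^*=\Omega^*$ with the Euclidean distance.

\begin{lemma}\label{ell}
The function $G(X,Y,s)=\log R(X,Y,e^s)$ satisfies {\rm(i)} and {\rm(ii)}, with a continuous inverse $H$. Moreover, for $r>0$,
\begin{equation}\label{path}
 r\le R(X,Y,v)\iff r+|Y-rX|\le\ell(Y,v),
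\end{equation}
with equality on both sides or on neither.
\end{lemma}

\begin{proof}
By \eqref{sep} and compactness, $O\notin\Omega^*$ and there is $\theta\in[0,1)$ with $\langle X,Y\rangle\le\theta|Y|$ on $\Omega\times\Omega^*$. Since $\ell>|Y|$, the function $X\mapsto1-\langle X,Y\rangle/\ell$ is $1$-Lipschitz and at least $1-\theta$. Thus (ii) holds with $M=1/(1-\theta)$.

The map $v\mapsto\ell(Y,v)$ is a decreasing bijection of $(0,\infty)$ onto $(|Y|,\infty)$, with inverse $v=2\ell/(\ell^2-|Y|^2)$. The map $r\mapsto r+|Y-rX|$ is an increasing bijection between the same intervals, because $Y$ is not on the ray from $O$ through $X$. Squaring the equation $|Y-rX|=\ell-r$ shows that its root is
\[ r=\frac{\ell^2-|Y|^2}{2(\ell-\langle X,Y\rangle)}=R(X,Y,v). \]
This proves \eqref{path} and (i), with $H(X,Y,t)=\log\big(2\ell/(\ell^2-|Y|^2)\big)$ evaluated at $\ell=e^t+|Y-e^tX|$.
\end{proof}

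\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma$ is balanced, then $\pi=g\gamma$ has first marginal $f\mu$. Hence
\begin{equation}\label{gap}
 I_\gamma(u,v)=\int\phi(X,Y,u(X),v(Y))\,d\pi\le0\qquad\text{for all }(u,v)\in\mathcal K,
\end{equation}
with equality exactly when $\phi=0$ holds $\pi$-almost everywhere.

(a) Apply Lemma \ref{key} with $\alpha=f\mu$, $\beta=g\nu$, $x_0=X_0$ and $t_0=\log r_0$. Put $\rho=e^a$, $\eta=e^b$ and $\gamma=\pi/g$. Then $\gamma$ is balanced, $(\rho,\eta)$ is a dual pair by \eqref{dual}, and this pair gives equality in \eqref{gap}. This proves (a), and shows that $I^*=0$.

(b) If $(\rho,\eta)$ is dual, then $\rho(X)=\min_YR(X,Y,\eta(Y))$, so $\rho$ is admissible. If also $I_\gamma(\rho,\eta)=0$, then $g\gamma$ is concentrated on $\{\phi=0\}$, and on this set $Y\in T_\rho(X)$. So $\rho$ is a solution.

Conversely, let $\rho$ be a solution, with measure $\pi\in\mathcal P(f\mu,g\nu)$. Define $\log\eta(Y)=\min_XH(X,Y,\log\rho(X))$. By (i), $(\rho,\eta)\in\mathcal K$, and $R(\cdot,Y,\eta(Y))$ is the only supporting ellipsoid with focus $Y$. Thus $Y\in T_\rho(X)$ if and only if $\phi=0$ at $(X,Y)$. The pair is therefore dual, by admissibility, and $I_{\pi/g}(\rho,\eta)=0$.

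(c) By \eqref{path}, $Y\in T_\rho(X)$ if and only if $P=X\rho(X)$ attains the maximum in
\[ L(Y)=\max_{P\in\Gamma}\big(|P|+|Y-P|\big). \]
In particular the graph of $T_\rho$ is compact. The function $L$ is Lipschitz on $\mathbb R^{n+1}$. By Rademacher's theorem, its restriction to the target hypersurface is differentiable at almost every $Y$. At such a point, for each maximizer $P$, the unit vector $e=(Y-P)/|Y-P|$ has tangential part equal to the tangential gradient of $L$.

If the target is lit from one side, the sign of the normal part of $e$ is fixed too, so $e$ does not depend on $P$. The ray from the focus $Y$ in the direction $-e$ meets the ellipsoid $\{P:|P|+|Y-P|=L(Y)\}$ only once. Hence, for $Y$ in a Borel set of full measure, there is exactly one $X=S(Y)$ with $Y\in T_\rho(X)$. The map $S$ is continuous on that set, by compactness of the graph. The measure $\pi$ of the solution is concentrated on $\{X=S(Y)\}$, and $T_\rho(A)$ differs from $S^{-1}(A)$ by a null set. Therefore
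\[ \int_Af\,d\mu=\pi(A\times\Omega^*)=\pi\big(\Omega\times S^{-1}(A)\big)=\int_{T_\rho(A)}g\,d\nu . \]

Conversely, \eqref{weak} and additivity imply that the images of two disjoint compact sets meet in a null set. Countably many such pairs of sets separate the points of $\Omega$. So almost every $Y$ belongs to only one set $T_\rho(X)$, and the target is lit from one side.
\end{proof}

\begin{remark}
For any solution, $\log\rho$ is an infimum of $M$-Lipschitz functions and so is $M$-Lipschitz. Thus $\rho\ge r_0e^{-2M}$ in (a), and $\inf\rho$ can be made as large as we wish. Also, $\rho$ is differentiable at almost every interior point $X$ of $\Omega$. There every supporting ellipsoid is tangent to $\Gamma$, so by the focal property $T_\rho(X)$ lies on the reflected ray. If these rays meet $\Omega^*$ only once, then $T_\rho$ is almost everywhere the single valued reflection mapping. Since $\pi$ is concentrated on its graph, it pushes $f\mu$ forward to $g\nu$.
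\end{remark}

\section{Construction of counterexamples}

In the examples $\Omega=\{X\in\mathbb S^n:x_{n+1}\ge\frac12\}$ and $\Omega^*\subset\{y_{n+1}<0\}$. Thus \eqref{sep} holds with $V$ the open lower hemisphere. We write $X'=(-x_1,x_2,\dots,x_{n+1})$. All the hypotheses of \cite[Theorem 1.1]{L} will be satisfied. For $\gamma\in\mathcal P(\mu,\nu)$, the functional \eqref{I} is exactly the one defined in \cite[(1.3)--(1.4)]{L}.

\begin{example}\label{ex1}
Let $\Omega^*$ be a closed $n$-dimensional ball in $\{y_{n+1}=-1,\ y_1<0\}$ with $\nu(\Omega^*)=\mu(\Omega)$. Let $f=1+x_1$ and $g=1$. We show that for every $\gamma\in\mathcal P(\mu,\nu)$, no dual pair maximizes $I_\gamma$ over $\mathcal K$. For such $\gamma$,
\[ I_\gamma(u,v)=\int_\Omega x_1\log u\,d\mu+\int\phi\,d\gamma . \]
Let $D=\max_{\Omega^*}|Y|$. The constant pairs $u=p/(1+D/p)$, $v=1/p$ belong to $\mathcal K$, since $\ell\ge p$. For them the first integral vanishes, and $\phi\to0$ uniformly as $p\to\infty$. Hence $\sup_{\mathcal K}I_\gamma\ge0$.

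Now let $(\rho,\eta)$ be a dual pair, and let $x_1>0$. For all $Y\in\Omega^*$ we have $\langle X,Y\rangle<\langle X',Y\rangle$, so $R(X,Y,\eta(Y))<R(X',Y,\eta(Y))$. Taking minima over $Y$ gives $\rho(X)<\rho(X')$. Therefore
\[ I_\gamma(\rho,\eta)\le\int_{\Omega\cap\{x_1>0\}}x_1\log\frac{\rho(X)}{\rho(X')}\,d\mu<0 . \]
\end{example}

\begin{example}\label{ex2}
Keep the same sets, let $f=g=1$, and take the balanced measure $\gamma=\mu\otimes\nu/\mu(\Omega)$. By \eqref{gap} and the constant pairs above, $\sup_{\mathcal K}I_\gamma=0$. A maximizer would have $\phi\equiv0$ on $\Omega\times\Omega^*$. Then, for every $Y\in\Omega^*$, the reflector would be part of an ellipsoid with foci $O$ and $Y$. This is impossible, as an open piece of an ellipsoid determines its foci.
\end{example}

\begin{example}\label{ex3}
Let $\Omega^*$ be a closed $n$-dimensional ball in $\{y_1=0,\ y_{n+1}<0\}$ with $\nu(\Omega^*)=\mu(\Omega)$, and let $f=g=1$. Then $R(X',Y,v)=R(X,Y,v)$ for all $Y\in\Omega^*$. So every admissible $\rho$ satisfies $\rho(X')=\rho(X)$ and $T_\rho(X')=T_\rho(X)$. The sets $\Omega$ and $\Omega\cap\{x_1\ge0\}$ have the same image but different energies. Hence no admissible function satisfies \eqref{weak}. The solutions given by Theorem \ref{main} light both faces of this target.
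\end{example}

\begin{remark}
The choice of $\gamma$ plays no role in the far field problem. There $\Omega,\Omega^*$ are disjoint compact subsets of $\mathbb S^n$, and Lemma \ref{key} applies with $G=-s-\log(1-\langle X,Y\rangle)$. For balanced $\gamma$, the analogue of \eqref{I} differs from
\[ \int_\Omega f\log u\,d\mu+\int_{\Omega^*}g\log v\,d\nu \]
by a constant independent of $(u,v)$. The proof of (a) and (b) then recovers the linear variational principle of \cite{GlO,W04}.
\end{remark}

\end{document}
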